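\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Smat}{\mathbb{S}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FPC}{\mathrm{FPC}}
\newcommand{\CL}{\mathrm{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\ta}{\mathbf{a}}
\newcommand{\tb}{\mathbf{b}}
\newcommand{\te}{\mathbf{e}}
\newcommand{\T}{\mathrm{T}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{\bf On the Power of Symmetric Linear\\ and Semidefinite Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Atserias, Dawar and Ochremiak proved that symmetric linear programs (LPs) and symmetric threshold circuits decide the same properties of $n$-element structures, up to a polynomial change in size, provided that the size is at most $2^{n^{1-\epsilon}}$. We prove this equivalence at every size and for every finite group of symmetries, by translations that run in polynomial time. It follows that uniform symmetric LPs capture fixed-point logic with counting. We also add semidefinite programs (SDPs) to the equivalence, counting their bits of precision as part of their size. For symmetric groups, this holds even when the group acts on the semidefinite matrix through an arbitrary linear representation. With no assumption on precision or coefficients, we show that a graph property of counting width $w$, where $7\le w\le n/4$, requires symmetric LPs with $\binom nw$ facets and equivariant SDPs of order $\binom{n}{\lceil w/3\rceil}^{1-o(1)}$. Clique problems show that the exponents $w$ and $w/3$ are optimal. As an application, Hamiltonicity and 3-XOR require equivariant SDPs of exponential order.
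\end{abstract}

\section{Introduction}

Linear and semidefinite programs are the standard convex models of combinatorial problems, and the programs that arise in practice usually inherit the symmetries of the problem. The study of what this symmetry costs goes back to Yannakakis~\cite{Y}, who showed that symmetric LPs for the matching and travelling salesman polytopes are exponentially large. Lower bounds for symmetric SDPs followed in~\cite{LRST,FSP,Braun}.

Those results concern programs that describe or approximate a polytope. Atserias, Dawar and Ochremiak~\cite{ADO} studied a weaker requirement. A program \emph{recognizes} a set $A\subseteq\{0,1\}^U$ if, after a Boolean vector $x$ is substituted for its principal variables, it is feasible exactly when $x\in A$. Their main theorem applies when $A$ encodes a class of structures on $n$ elements, the group is $\Sym_n$, and the least size $s$ of a symmetric LP for $A$ is \emph{at most weakly exponential}, that is, at most $2^{n^{1-\epsilon}}$ for some $\epsilon>0$. It says that $s$ is polynomially related to the least size of a symmetric threshold circuit for $A$. It also says that $\log s/\log n$ is proportional to the least $k$ for which $A$ is defined by a counting formula with $k$ variables and size $n^k$.

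Their translation from LPs to circuits goes through logic, by way of a support theorem. This is the reason for the bound on the size and for the choice of group. It also makes the translation non-uniform, and they leave open whether a uniform version holds.

We remove all three restrictions and enlarge the class of programs. Our main result, Theorem~\ref{thm:main}, states that for every finite group, and at every size, symmetric threshold circuits, symmetric LPs and symmetric SDPs are polynomially equivalent. The size of an SDP counts the order of its matrix and the number of bits of precision that separate accepted inputs from rejected ones. Its coefficients may be arbitrary reals. On rational data the translations take polynomial time and do not need to know the group. Consequently, P-uniform symmetric LPs capture fixed-point logic with counting, $\FPC$ (Theorem~\ref{thm:uniform}).

The semidefinite cone has many symmetries besides permutations of rows and columns. The natural notion of symmetry for SDPs is therefore \emph{equivariance}~\cite{FSP}, in which the group acts through arbitrary orthogonal matrices. Such a program has no permuted objects to which supports could be assigned. We show that for $\Sym_n$, and for every direct product of symmetric groups, equivariant SDPs nevertheless belong to the same equivalence.

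We also determine the constants in the relation between size and counting width (Theorem~\ref{thm:width}). Roughly, width $w$ forces $\binom nw$ facets in an LP and order $\binom{n}{w/3}$ in an SDP. These bounds need no assumption on precision, and they give $2^{\Omega(n)}$ lower bounds for equivariant SDPs that recognize Hamiltonicity, 3-colourability, 3-SAT or 3-XOR. For fixed $w\geq3$, symmetric LPs that detect a $w$-clique need exactly $\Theta(n^w)$ facets, whereas symmetric SDPs of order $n^{w/3+O(1)}$ suffice when $3$ divides $w$ (Theorem~\ref{thm:clique}). Finally, precision can be dropped from the equivalence for rational SDPs if, and only if, exact semidefinite feasibility is in P/poly (Theorem~\ref{thm:exact}).

It is useful to compare this with work on the descriptive complexity of convex programming. Anderson, Dawar and Holm~\cite{ADH} defined LP feasibility in $\FPC$ by folding a program to an ordered quotient. Dawar and Wang~\cite{DW} and Atserias and Fijalkow~\cite{AF} extended this to approximate semidefinite programming, and the latter showed that exact SDP feasibility has bounded counting width. Quotients obtained by colour refinement or from matrix algebras appear in~\cite{GKMS,KPS,PP}. Recently Qian and Morris~\cite{QM} showed that the minimum-norm solution of an SDP is constant on the classes of a two-dimensional Weisfeiler--Leman colouring. Our Lemma~\ref{lem:quotient} is a variant of these results. We use it inside a circuit that has the program wired in, and this is what makes supports unnecessary. For an LP whose inequalities are permuted by the group, one could also wire the coefficients into the circuits that~\cite{AD} provides for the formula of~\cite{ADH}.

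The results on quotients just listed all treat the rows of the matrix as the elements of a structure. To reach equivariant programs we use a dimension estimate of Larsen and Shalev~\cite{LS}. Low-dimensional representations of $\Sym_n$ were used for lower bounds on lifts in~\cite{FSP}. The factor $3$ has a precedent in the comparison by Roberson and Seppelt~\cite{RS} of the Lasserre and Sherali--Adams hierarchies for graph isomorphism.

Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:up} and~\ref{sec:down} give the translations between circuits, LPs and SDPs. Section~\ref{sec:rep} treats equivariant programs, and Section~\ref{sec:logic} bounds counting width. The main theorem and its applications are in Section~\ref{sec:results}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]$ for $\{1,\ldots,n\}$ and $[n]^{(k)}$ for the set of $k$-tuples of distinct elements of $[n]$. The space of real symmetric $I\times I$ matrices is $\Smat^I$. Matrices carry the inner product $\langle X,Y\rangle=\tr(X^\T Y)$, and $\|\cdot\|$ is the Euclidean norm. Constants hidden in exponents are absolute unless stated otherwise.

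\subsection{Group actions}

Throughout, $G$ is a finite group that acts on a finite non-empty set $U$, and hence on $\R^U$ by permuting coordinates. Representations are real and orthogonal. Every real representation of a finite group becomes orthogonal after a change of basis.

We use standard facts about symmetric groups~\cite{James}. The irreducible representations $V_\lambda$ of $\Sym_n$ are indexed by the partitions $\lambda$ of $n$ and are absolutely irreducible. We have $\sgn\otimes V_\lambda\cong V_{\lambda'}$, where $\lambda'$ is the conjugate partition. A representation has \emph{level at most $k$} if $\lambda_1\ge n-k$ for each of its constituents $V_\lambda$. By Young's rule, the $V_\lambda$ of level at most $k$ are exactly the constituents of $\R^{[n]^{(k)}}$, and also exactly those of $\R^{[n]^k}$. In particular, levels are subadditive under tensor products.

\subsection{Logic and structures}

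Let $L$ be a finite relational vocabulary, and let $L(n)$ be the disjoint union of the sets $[n]^{\mathrm{ar}(R)}$ for $R\in L$. Vectors in $\{0,1\}^{L(n)}$ encode $L$-structures on $[n]$. For an isomorphism-closed class $\cC$, let $\cC_n$ be the set of encodings of its members on $[n]$. When $U=L(n)$ and $G=\Sym_n$, we say \emph{$L$-symmetric} and \emph{$L$-equivariant} in the definitions below.

The logic $\CL^m$ is first-order logic with counting quantifiers and $m$ variables. The \emph{counting width} $\mathrm{w}_\cC(n)$ is the least $m$ such that a $\CL^m$-sentence defines $\cC_n$ among structures of size $n$. The \emph{size-width} $\mathrm{sw}_\cC(n)$ is the least $m$ for which this can be done with at most $n^m$ subformulas.

For structures on $[n]$ and tuples of a common length $\ell\le m$, write $(\sA,\ta)\equiv^m(\sB,\tb)$ if they satisfy the same $\CL^m$-formulas. Then $\mathrm{w}_\cC(n)\le m$ if, and only if, $\cC_n$ is closed under $\equiv^m$. Hella's bijective pebble game~\cite{Hella} gives two consequences of $(\sA,\ta)\equiv^m(\sB,\tb)$.
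\begin{itemize}\itemsep=0pt
\item[(E1)] The equivalence persists if both tuples are re-indexed in the same way, by permuting, omitting or repeating entries, up to length $m$.
\item[(E2)] If $\ell+j\le m$, there is a bijection $h$ of $[n]^j$ with $(\sA,\ta\te)\equiv^m(\sB,\tb\, h(\te))$ for all $\te$.
\end{itemize}

\subsection{Lifts and their symmetries}

An \emph{LP lift} is a polyhedron $P\subseteq\R^U\times\R^W$. It \emph{recognizes} the set of Boolean points in its projection to $\R^U$. It is \emph{$G$-symmetric} if for each $\pi\in G$ some permutation $\sigma$ of $W$ satisfies $(\pi,\sigma)P=P$. This is an equality of sets, and the defining inequalities need not be permuted. As in~\cite{ADO}, the \emph{size} of a lift given by $m$ rational inequalities with $\ell$-bit coefficients is $(|U|+|W|+1)m\ell$.

An \emph{SDP lift} of \emph{order} $d=|I|\geq1$ is a non-empty affine subspace $\Lambda\subseteq\R^U\times\Smat^I$. It \emph{accepts} $x\in\{0,1\}^U$ if $(x,X)\in\Lambda$ for some $X\succeq0$, and it \emph{recognizes} the set of accepted points. It is \emph{diagonal} if all its matrices are diagonal. Consider any program with auxiliary variables $y$, linear equations, and matrix inequalities whose direct sum is $M(x,y)\succeq0$. It yields the lift formed by the points $(x,M(x,y))$ for which the equations hold. Thus equations and auxiliary variables come at no cost in this model.

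An \emph{automorphism} of $\Lambda$ is a pair $(\pi,O)$, with $\pi\in G$ and $O$ orthogonal, such that $(x,X)\mapsto(\pi x,OXO^\T)$ maps $\Lambda$ onto itself. The lift is \emph{$G$-equivariant} if every $\pi\in G$ occurs in an automorphism. It is \emph{$G$-symmetric} if $O$ can always be chosen to be a permutation matrix. If we can take $O=\rho(\pi)$ for a representation $\rho$ of $G$, then the lift is equivariant \emph{with respect to $\rho$}. This last case is the notion studied in~\cite{FSP}.

The lift has \emph{precision} $b$, for an integer $b\ge1$, if the following hold for all $x\in\{0,1\}^U$.
\begin{itemize}\itemsep=0pt
\item[(P1)] If $x$ is accepted, then some $(x,X)\in\Lambda$ satisfies $0\preceq X\preceq2^b\,\Id$.
\item[(P2)] If $x$ is rejected, then no $(x',X')\in\Lambda$ satisfies $\|x'-x\|_\infty\le2^{-b}$ and $X'\succeq-2^{-b}\,\Id$.
\end{itemize}
Its \emph{size} is $|U|+d+b$ for the least such $b$, and is infinite if there is none. So polynomial size allows exponentially large solutions and exponentially small gaps.

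\subsection{Boolean circuits}

A \emph{threshold circuit} has one input gate $x_u$ for each $u\in U$. Its other gates are NOT gates, and AND, OR and threshold gates of any fan-in. Fan-in zero gives the constants. Its \emph{size} is the number of gates. It is \emph{$G$-symmetric} if for each $\pi\in G$ there is a permutation of the gates that preserves wires and gate types, fixes the output, and sends each $x_u$ to $x_{\pi u}$. These conventions change the size used in~\cite{ADO} by at most $O(|U|)$.

\section{From Circuits to LPs and SDPs}\label{sec:up}

This section proves the two easier translations.

\begin{lemma}\label{lem:circlp}
If a $G$-symmetric threshold circuit of size $s$ recognizes $A$, then so does a $G$-symmetric LP lift of size $s^{O(1)}$, computable from the circuit in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:lpsdp}
If a $G$-symmetric LP lift with real coefficients and $m$ facets recognizes $A$, then so does a $G$-symmetric diagonal SDP lift of order $\max\{m,1\}$. If the LP is rational of size $s$, then the SDP has size $s^{O(1)}$, and rational equations and a precision for it are computable in polynomial time.
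\end{lemma}

Lemma~\ref{lem:circlp} is proved in~\cite[Section~3]{ADO}. We include a short proof, which applies Yannakakis's construction for the parity polytope~\cite{Y} directly to each gate.

\begin{proof}[Proof of Lemma~\ref{lem:circlp}]
Introduce a variable $y_g$ for each gate $g$. Set $y_g=x_u$ at the input gate $x_u$, and $y_g=1$ at the output. Let $g$ be a non-input gate with set of children $H$, and let $f(t)$ be its value when exactly $t$ children are true. Add new non-negative variables $p_t$ and $q_{t,h}$, for $0\le t\le|H|$ and $h\in H$, subject to
\[
\sum_tp_t=1,\qquad q_{t,h}\le p_t,\qquad \sum_tq_{t,h}=y_h,\qquad \sum_hq_{t,h}=tp_t,\qquad y_g=\sum_tf(t)p_t .
\]
Suppose that the $y_h$ are Boolean, with sum $t_0$. The first three constraints force $q_{t,h}=y_hp_t$. The fourth then reads $t_0p_t=tp_t$, so $p_{t_0}=1$ and $y_g=f(t_0)$. These values are feasible. By induction along the circuit, the LP recognizes $A$. An automorphism of the circuit acts on the gate indices of the variables and permutes the constraints.
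\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lpsdp}]
If $P$ is empty, take $\Lambda=\R^U\times\{-1\}$. Otherwise let $Z$ be the affine hull of $P$. For each facet $F$ there is a unique affine function $\ell_F$ on $Z$ that vanishes on $F$, is non-negative on $P$, and has a gradient of $\infty$-norm $1$. Here the gradient is taken in the direction space of $Z$. If there are no facets, use the constant function $1$ alone. The polyhedron $P$ is the subset of $Z$ on which all these functions are non-negative. Hence
\[
\Lambda=\bigl\{\bigl(x,\operatorname{diag}(\ell_F(x,y))_F\bigr):(x,y)\in Z\bigr\}
\]
recognizes $A$. A coordinate permutation $g$ that preserves $P$ satisfies $\ell_{gF}(gz)=\ell_F(z)$, by uniqueness. So $\Lambda$ is $G$-symmetric.

For rational $P$, the space $Z$, the functions $\ell_F$ and equations for $\Lambda$ are computable in polynomial time by linear programming and Gaussian elimination~\cite{Schrijver}. An accepted $x$ has a witness $y$ of polynomial bit-size, which gives (P1). For a rejected $x$, minimize $\epsilon$ subject to $(x',y')\in Z$, $\|x'-x\|_\infty\le\epsilon$, and $\ell_F(x',y')\ge-\epsilon$ for all $F$. The optimum of this rational LP is attained, so it is positive, and it has polynomial bit-size. This gives (P2), with $b$ a fixed polynomial in $s$.
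\end{proof}

\section{From SDPs to Circuits}\label{sec:down}

We now close the cycle of translations.

\begin{lemma}\label{lem:sdpcirc}
If a $G$-symmetric SDP lift of size $s$ recognizes $A$, then so does a $G$-symmetric threshold circuit of size $s^{O(1)}$. Given rational equations for the lift and a precision in unary, the circuit is computable in polynomial time.
\end{lemma}

The circuit has two parts. The first colours the coordinates of the program and outputs a table that describes the colouring. Its output gates are fixed by all symmetries, so the second part can be an arbitrary circuit. That part solves the quotient program described by the table.

Let $\Omega=U\sqcup I^2$ and $N=|\Omega|$, and regard $\Lambda$ as a subset of $\R^\Omega$. Let $\Pi$ be the orthogonal projector onto the orthogonal complement of the direction space of $\Lambda$, and let $c$ be the common value of $\Pi z$ for $z\in\Lambda$. Then
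\[
F(x,X):=\|\Pi(x,X)-c\|^2
\]
is the squared distance from $(x,X)$ to $\Lambda$. We call $(\Pi,c)$ the \emph{data} of $\Lambda$. They depend only on the set $\Lambda$, so every coordinate permutation that preserves $\Lambda$ preserves them. In the next two subsections we allow any $\Pi\in\Smat^\Omega$ and $c\in\R^\Omega$, because the data will later be rounded.

\subsection{Stable colourings}

Fix $x\in\{0,1\}^U$ and a colouring $\chi$ of $\Omega$. The \emph{signature} of $\omega\in\Omega$ consists of:
\begin{itemize}\itemsep=0pt
\item[(S1)] the colour $\chi(\omega)$; the number $c_\omega$; whether $\omega$ is in $U$, is a diagonal pair, or is an off-diagonal pair; and the bit $x_\omega$ if $\omega\in U$;
\item[(S2)] for each colour $a$ and real $p$, the number of $\omega'$ with $\chi(\omega')=a$ and $\Pi_{\omega\omega'}=p$;
\item[(S3)] if $\omega=(i,j)$, the colour $\chi(j,i)$ and, for all colours $a,a'$, the number of $h\in I$ with $\chi(i,h)=a$ and $\chi(h,j)=a'$.
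\end{itemize}
The colouring is \emph{stable for $x$} if elements of the same colour have the same signature. Its \emph{table} then lists, for each colour $a$ in use, the size $n_a$ of its class and the common signature. For a colour $a$ used on $I^2$, let $A_a$ be the $0$-$1$ matrix of its class. Let $\cA$ be the span of these matrices.

\begin{lemma}\label{lem:quotient}
Let $\chi$ be stable for $x$.
\begin{enumerate}\itemsep=0pt
\item For each $X\in\Smat^I$ there is a symmetric $\bar X\in\cA$ with $F(x,\bar X)\le F(x,X)$, all of whose eigenvalues lie between the least and the greatest eigenvalue of $X$.
\item For symmetric $X\in\cA$, we have $X\succeq0$ if, and only if, the matrix $\Gamma(X)=(\langle A_a,XA_{a'}\rangle)_{a,a'}$ is positive semidefinite.
\item Write $X=\sum_a\xi_aA_a$. As functions of $\xi$, the condition $X=X^\T$, the matrix $\Gamma(X)$ and the value $F(x,X)$ depend only on the table. For rational data, their descriptions are computable from the table in polynomial time.
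\end{enumerate}
\end{lemma}

\begin{proof}
By (S1) and (S3), the space $\cA$ contains $\Id$ and is closed under transposition and products. Let $E$ be the orthogonal projector of $\R^\Omega$ that averages over each colour class. By (S2), $\Pi$ maps the range of $E$ into itself. Since $\Pi$ is symmetric, it commutes with $E$. By (S1), $Ec=c$ and $E(x,X)=(x,\bar X)$, where $\bar X$ is the orthogonal projection of $X$ onto $\cA$. Therefore
\[
\Pi(x,\bar X)-c=E\bigl(\Pi(x,X)-c\bigr),
\]
and $F(x,\bar X)\le F(x,X)$. The matrix $\bar X$ is symmetric because transposition is an isometry that preserves $\cA$.

Suppose that $X\succeq0$, and let $Q$ be the spectral projector of $\bar X$ for its negative eigenvalues. It is a polynomial in $\bar X$, so it lies in $\cA$. Thus $\langle\bar X,Q\rangle=\langle X,Q\rangle\ge0$, which forces $Q=0$. Applying this to $X-\alpha\Id$ and $\beta\Id-X$, where $\alpha$ and $\beta$ are the extreme eigenvalues of $X$, proves 1.

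For $Y=\sum_a\eta_aA_a$ we have $\eta^\T\Gamma(X)\eta=\tr(Y^\T XY)$. This is non-negative if $X\succeq0$. Otherwise it is negative when $Y\in\cA$ is the spectral projector of $X$ for its negative eigenvalues. This proves 2.

For 3, symmetry of $X$ means $\xi_a=\xi_{a^\T}$, where $a^\T$ is the transposed colour recorded in (S3). Let $t^a_{ea'}$ be the count for the colours $e,a'$ in (S3) of colour $a$. Let $\Pi_{aa'}$ be the sum of $\Pi_{\omega\omega'}$ over the $\omega'$ of colour $a'$, for any $\omega$ of colour $a$; it is determined by (S2). For a colour $a$ used on $U$, let $\xi_a$ be the bit recorded in (S1). Then
\begin{equation}\label{eq:quotient}
\Gamma(X)_{aa'}=n_a\sum_e t^a_{ea'}\xi_e,\qquad
F(x,X)=\sum_an_a\Bigl(\sum_{a'}\Pi_{aa'}\xi_{a'}-c_a\Bigr)^2 ,
\end{equation}
where $c_a$ is the value of $c$ on the class $a$.
\end{proof}

For a diagonal lift there is a simpler \emph{diagonal version} of these notions. Take $\Omega=U\sqcup I$, identify each matrix with its diagonal, and omit (S3). The argument for $F$ is unchanged. Averaging preserves non-negativity, and $X\succeq0$ just means $\xi\ge0$. In either version, $x$ is accepted if, and only if, $F(x,X)=0$ for some $X\succeq0$. This yields the following.

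\begin{corollary}\label{cor:table}
If two inputs have stable colourings with the same table, with respect to the data of $\Lambda$, then $\Lambda$ accepts both or neither.
\end{corollary}

\subsection{Computing the table}

In a circuit, we name each entry of $\Pi$ or $c$ by its rank among the distinct values of these entries.

\begin{lemma}\label{lem:refine}
There is a threshold circuit of size $N^{O(1)}$ that outputs, on input $x$, the table of a colouring that is stable for $x$. Every pair of permutations of $U$ and $I$ that preserves $\Pi$ and $c$ extends to an automorphism of this circuit that fixes all outputs. For rational data the circuit is computable in polynomial time.
\end{lemma}

\begin{proof}
We compute colourings $\chi_0,\ldots,\chi_N$ with values in $\{0,\ldots,N-1\}$, starting from $\chi_0=0$. A gate $g_{t,\omega,a}$ tests whether $\chi_t(\omega)=a$. Encode signatures as bit strings of a common length $N^{O(1)}$, with one bit for each possible value of a colour or a rank, and with counts in unary. Each bit of the signature of $\omega$ under $\chi_t$ gets its own gate. It is a constant, a copy of $x_\omega$, or a threshold of gates $g_{t,\omega',a}$ or of conjunctions $g_{t,(i,h),a}\wedge g_{t,(h,j),a'}$.

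For each ordered pair of distinct $\omega,\omega'$, add a copy of one fixed circuit that compares their signatures lexicographically. Define $\chi_{t+1}(\omega)$ as the number of $\omega'$ whose signature is smaller than that of $\omega$. Two thresholds, a NOT and an AND test whether this number equals $a$.

Two elements have the same colour under $\chi_{t+1}$ exactly when they have the same signature under $\chi_t$. So each round refines the partition into colour classes, and it does so properly unless $\chi_t$ is stable. Stability depends only on the partition, and hence $\chi_N$ is stable. The class sizes are thresholds over all $\omega$. A bit of the signature of colour $a$ is the OR, over all $\omega$, of the conjunction of $g_{N,\omega,a}$ with that bit of the signature of $\omega$.

Every gate is named by a tuple of at most three elements of $\Omega\cup I$, together with a label that records its round, its colours and its role. Let a pair of permutations act on the tuples and fix the labels. The wiring refers only to equality, to the components of pairs, and to the entries of $\Pi$ and $c$. It is therefore preserved whenever $\Pi$ and $c$ are. The outputs have the empty tuple, so they are fixed.
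\end{proof}

\subsection{The construction}

We use the following consequence of the ellipsoid method~\cite[Theorem~4.3.13]{GLS}. Suppose that a convex body has a polynomial-time membership test, and that we are given a rational ball inside it and a rational ball containing it. Then the minimum of a rational convex quadratic function over the body can be approximated within $\eta$ in time polynomial in the input size and $\log(1/\eta)$.

\begin{proof}[Proof of Lemma~\ref{lem:sdpcirc}]
Let $b$ be the precision, and put $R=2^b$, $\epsilon=2^{-b}$ and $K=\{X\in\Smat^I:0\preceq X\preceq R\,\Id\}$. For Boolean $x$ and $X\in K$, all coordinates of $(x,X)$ are at most $R$ in absolute value. If some input is accepted, then (P1) gives $\|c\|\le NR$. We may therefore assume this bound, using the constant circuit $0$ when it fails.

If $x$ is accepted, then $F(x,X)=0$ for some $X\in K$. If $x$ is rejected, then $F(x,X)>\epsilon^2$ for all $X\in K$, since a point of $\Lambda$ within distance $\epsilon$ of $(x,X)$ would violate (P2).

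Round every entry of $\Pi$ and $c$ down to a multiple of $\delta=\epsilon/(8N^2R)$. The rounded data $(\tilde\Pi,\tilde c)$ have entries of $O(b+\log N)$ bits. The matrix $\tilde\Pi$ is symmetric, and the permutations that preserve $(\Pi,c)$ also preserve $(\tilde\Pi,\tilde c)$. For $X\in K$, rounding changes each coordinate of $\Pi(x,X)-c$ by at most $2NR\delta$, and so changes its norm by at most $\epsilon/4$. Let $\tilde F$ be defined from the rounded data, and put $\mu(x)=\min_{X\in K}\tilde F(x,X)$. Then
\[
\mu(x)\le\epsilon^2/16\quad\text{if $x$ is accepted},\qquad
\mu(x)\ge9\epsilon^2/16\quad\text{if $x$ is rejected}.
\]

Apply Lemma~\ref{lem:refine} to the rounded data. By Lemma~\ref{lem:quotient}, $\mu(x)$ is the minimum of the convex quadratic function in~\eqref{eq:quotient} over $K\cap\cA$. Use one coordinate for each pair $\{a,a^\T\}$ of colours on $I^2$. In these coordinates, $K\cap\cA$ lies in the cube with sides $[-R,R]$ and contains the ball of radius $R/(2d)$ around $(R/2)\Id$. The coordinates of $\Id$ are read off (S1). Membership is tested in polynomial time by checking $\Gamma(X)\succeq0$ and $\Gamma(R\,\Id-X)\succeq0$. So $\mu(x)$ can be approximated within $\epsilon^2/8$, and acceptance decided, in time $(N+b)^{O(1)}$ from the table and the list of rounded values.

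Turn this algorithm into an ordinary Boolean circuit, wire in the list of values, and attach it to the outputs of the first circuit. Each $\pi\in G$ is part of a pair of permutations that preserves $\Lambda$. That pair extends to the first circuit by Lemma~\ref{lem:refine}, and then to the whole circuit by fixing all the new gates. For rational $\Lambda$, the data are computable by Gaussian elimination, and so the whole construction takes polynomial time.
\end{proof}

\section{From Representations to Permutations}\label{sec:rep}

Call two SDP lifts \emph{equivalent} if, for all $x\in\R^U$ and all reals $\alpha\le0\le\beta$, one contains a point $(x,X)$ with $\alpha\Id\preceq X\preceq\beta\Id$ exactly when the other does. Equivalent lifts recognize the same set and have the same precisions. The goal of this section is the following.

\begin{lemma}\label{lem:eqsym}
Let $G$ be a direct product of symmetric groups. Every $G$-equivariant SDP lift of order $d$ is equivalent to a $G$-symmetric one of order at most $2d^{O(1)}$.
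\end{lemma}

We first make the automorphisms into a representation, and then embed that representation in a permutation representation.

\subsection{Rigid lifts}

The first step works for every finite group. It is the analogue of the rigidification of LPs in~\cite[Section~4.1]{ADO}, and it uses the regular representation as in~\cite{KPS}.

\begin{lemma}\label{lem:rigid}
Every $G$-equivariant SDP lift of order $d$ is equivalent to a lift of order at most $d^2$ that is equivariant with respect to a representation of $G$.
\end{lemma}

\begin{proof}
The automorphisms of $\Lambda$ form a compact group $H$ that projects onto $G$. Let $H_0$ be the kernel, viewed as a group of orthogonal matrices, and let $\mathcal B$ be the algebra of matrices that commute with $H_0$. It contains $\Id$ and is closed under transposition. If $(x,X)\in\Lambda$, then the average $\bar X$ of $OXO^\T$ over the Haar measure of $H_0$ lies in $\mathcal B$ and satisfies $(x,\bar X)\in\Lambda$. This averaging preserves the bounds $\alpha\Id\preceq X\preceq\beta\Id$.

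For $(\pi,O)\in H$, conjugation by $O$ preserves $\mathcal B$, because $H_0$ is normal. Its restriction $\rho(\pi)$ to $\mathcal B$ depends only on $\pi$, because $H_0$ acts trivially there. So $\rho$ is an orthogonal representation of $G$ on $\mathcal B$.

For $X\in\mathcal B$, let $\phi(X)$ be the operator $Y\mapsto XY$ on $\mathcal B$, written in an orthonormal basis. If $X$ is symmetric, then so is $\phi(X)$. The two have the same set of eigenvalues, since $\phi$ is an injective homomorphism of unital algebras. Moreover, $\rho(\pi)\phi(X)\rho(\pi)^\T=\phi(OXO^\T)$. Hence $\{(x,\phi(X)):(x,X)\in\Lambda,\ X\in\mathcal B\}$ is the required lift.
\end{proof}

\subsection{Small orbits}

For a partition $\lambda$ of $n$ whose diagram has $e$ diagonal boxes, put $a_i=\lambda_i-i$ and $a_i'=\lambda_i'-i$ for $i\in[e]$. The \emph{virtual degree} of $\lambda$ is
\[
D(\lambda)=\frac{(n-1)!}{\prod_{i\in[e]}a_i!\,a_i'!}.
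\]

\begin{lemma}[Theorem 2.2 in \cite{LS}]\label{lem:LS}
As $n\to\infty$, we have $D(\lambda)\le(\dim V_\lambda)^{1+o(1)}$, uniformly over the partitions $\lambda$ of $n$.
\end{lemma}

\begin{lemma}\label{lem:embed}
There is an absolute constant $\gamma\geq1$ with the following property. If $G$ is a direct product of symmetric groups, then every $d$-dimensional representation of $G$ has an isometric equivariant embedding into $\R^{I'}$, for some $G$-set $I'$ with $|I'|\le2d^\gamma$.
\end{lemma}

\begin{proof}
First consider a representation $V_\lambda$ of $\Sym_n$, of dimension $f$. We find a subgroup $Y$ of index at most $f^\gamma$ and a vector $v\ne0$ with $Yv\subseteq\{v,-v\}$. If $f=1$, take $Y=\Sym_n$. Otherwise take the Young subgroup
\[
Y=\prod_{i\in[e]}\Sym_{a_i+1}\times\Sym_{a_i'} .
\]
Let $\theta$ be its character that is trivial on each $\Sym_{a_i+1}$ and is the sign on each $\Sym_{a_i'}$. The diagram of $\lambda$ can be built by adding the first row, the rest of the first column, the rest of the second row, and so on. Every intermediate shape is a Young diagram. The added pieces are alternately horizontal strips of size $a_i+1$ and vertical strips of size $a_i'$. By Pieri's rules, $V_\lambda$ occurs in the representation induced from $\theta$. Frobenius reciprocity now gives a vector $v\neq0$ on which $Y$ acts by $\theta$.

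The index of $Y$ is at most $nD(\lambda)$. When $f\ge2$, we have $f\ge n-1$ except for $n=4$, and so $n\le f^2$ in all cases. Lemma~\ref{lem:LS} then bounds the index by $f^\gamma$, with the finitely many small $n$ absorbed into $\gamma$.

An irreducible representation $V$ of $G$ is a tensor product of irreducible representations of the factors. Take the product of their subgroups $Y$ and the tensor product $v$ of their vectors. This subgroup has index at most $(\dim V)^\gamma$, so the orbit $Gv$ has at most $2(\dim V)^\gamma$ elements. The map $J:V\to\R^{Gv}$ given by $Jz=(\langle z,v'\rangle)_{v'\in Gv}$ is non-zero and equivariant. The operator $J^\T J$ is symmetric and commutes with $G$, so it is a positive scalar. Rescaling makes $J$ an isometry. For a general representation, take the direct sum of these maps over an orthogonal decomposition into irreducibles.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eqsym}]
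By Lemma~\ref{lem:rigid} we may assume, at the cost of squaring the order, that $\Lambda$ is equivariant with respect to a representation $\rho$. Let $J$ be the embedding of $\rho$ given by Lemma~\ref{lem:embed}, and put
\begin{equation}\label{eq:push}
\Lambda'=\{(x,JXJ^\T):(x,X)\in\Lambda\}.
\end{equation}
The spectrum of $JXJ^\T$ is that of $X$ together with zeros, so $\Lambda'$ is equivalent to $\Lambda$. The permutation matrix $P_\pi$ of $\pi$ on $I'$ satisfies $P_\pi J=J\rho(\pi)$, so $\Lambda'$ is $G$-symmetric.
\end{proof}

\section{From Lifts to Logic}\label{sec:logic}

In this section $G=\Sym_n$ and $U=L(n)$. Coefficients are arbitrary reals, and precision plays no role. We prove the following.

\begin{lemma}\label{lem:width}
Let $k\ge1$ be at least the maximum arity of $L$, and let $n\ge4k+4$ and $n>8$.
\begin{enumerate}\itemsep=0pt
\item If $\cC_n$ is recognized by an $L$-symmetric LP lift with fewer than $\binom n{k+1}$ facets, then $\mathrm{w}_\cC(n)\le k$.
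\item Suppose that $\cC_n$ is recognized by an SDP lift that is equivariant with respect to $\rho$, and that $\max\{\lambda_1,\lambda_1'\}\ge n-k$ for every constituent $V_\lambda$ of $\rho$. Then $\mathrm{w}_\cC(n)\le3k$.
\end{enumerate}
\end{lemma}

Call an SDP lift \emph{$k$-indexed} if $I=Q\times[n]^{(k)}$ for a finite set $Q$, and the lift is invariant under the natural action of $\Sym_n$ that fixes $Q$. This corresponds to the manageable polytopes of~\cite{ADO}. We reduce both parts of the lemma to $k$-indexed lifts, and then colour tuples by their logical types.

\subsection{Removing signs}

The obstacle to indexing by tuples is the sign representation. In~\cite{ADO} it is excluded by a theorem of Liebeck on graphs with alternating automorphism group. For convex programs it can be projected away.

\begin{lemma}\label{lem:sign}
Let $V_0\oplus V_1$ be a representation of $\Sym_n$ in which $V_0$ and $\sgn\otimes V_1$ have level at most $\ell$, where $n>2\ell+1$. Then the projection onto $V_0$ along $V_1$ maps every invariant affine subspace into itself.
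\end{lemma}

\begin{proof}
Every partition satisfies $\lambda_1+\lambda_1'\le n+1<2(n-\ell)$. So no constituent of $V_1$ has level at most $\ell$. The projection is therefore the action of an element $\sum_\pi\alpha_\pi\pi$ of the real group algebra, namely the sum of the central idempotents of all $V_\lambda$ of level at most $\ell$. This element acts as $1$ on the trivial representation, so $\sum_\pi\alpha_\pi=1$. Hence the image of a point is an affine combination of its translates.
\end{proof}

\begin{lemma}\label{lem:indexed}
In each case of Lemma~\ref{lem:width}, a $k$-indexed lift recognizes $\cC_n$. In the first case it can be taken to be diagonal.
\end{lemma}

\begin{proof}
In the second case, write $\rho=\rho_+\oplus\rho_-$, where $\rho_+$ and $\sgn\otimes\rho_-$ have level at most $k$. Let $V_0$ be the sum of $\R^U$ and the block-diagonal symmetric matrices. Let $V_1\cong\rho_+\otimes\rho_-$ be the space of symmetric matrices with zero diagonal blocks. Lemma~\ref{lem:sign} applies with $\ell=2k$, so erasing the off-diagonal blocks maps $\Lambda$ into itself. It also preserves positive semidefiniteness. Hence $\Lambda\cap V_0$ recognizes $\cC_n$.

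On block-diagonal matrices, conjugation by $\rho$ agrees with conjugation by $\rho_+\oplus(\sgn\otimes\rho_-)$. The latter representation has level at most $k$, so it embeds isometrically in a sum of copies of $\R^{[n]^{(k)}}$. Now apply~\eqref{eq:push}.

In the first case, start from the diagonal lift of Lemma~\ref{lem:lpsdp}. Consider its automorphisms given by permutations, and let $H_0$ be the normal subgroup of those with $\pi=1$. Averaging over $H_0$ preserves $\Lambda$ and non-negativity. So we may keep only the points that are constant on the $H_0$-orbits of $I$, with one coordinate for each orbit. The result is invariant under an action of $\Sym_n$ on fewer than $\binom n{k+1}$ indices.

We use Theorem~5.2B of~\cite{DM}, in the form used in~\cite{ADO}. If $n>8$ and $1\le j\le n/4$, then a subgroup of $\Sym_n$ of index less than $\binom nj$ contains all even permutations that fix some set of fewer than $j$ points pointwise. With $j=k+1$, it follows that every orbit of indices is an equivariant image of $[n]^{(k)}\times\{\pm1\}$, on which $\pi$ acts by $(\ta,\varepsilon)\mapsto(\pi\ta,\sgn(\pi)\varepsilon)$. By repeating coordinates, we may assume that $I=Q\times[n]^{(k)}\times\{\pm1\}$.

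Apply Lemma~\ref{lem:sign} with $\ell=k$. Here $V_0$ is the sum of $\R^U$ and the vectors in $\R^I$ that are even in $\varepsilon$, and $V_1$ consists of those that are odd in $\varepsilon$. The projection averages pairs of coordinates, and so it preserves non-negativity. We may therefore intersect with $V_0$ and drop the coordinate $\varepsilon$.
\end{proof}

\subsection{Types as colours}

\begin{proof}[Proof of Lemma~\ref{lem:width}]
Take the lift of Lemma~\ref{lem:indexed}. In the first case let $m=k$ and use the diagonal version of stable colourings. In the second case let $m=3k$. Each $\omega\in\Omega$ consists of a \emph{label}, which lies in $L$, $Q$ or $Q^2$, and a tuple over $[n]$ of length at most $m$. For an $L$-structure $\sA$ on $[n]$, let $\chi_\sA(\omega)$ be the label of $\omega$ together with the $\equiv^m$-class of its tuple in $\sA$.

We claim that if $\chi_\sA(\omega)=\chi_\sB(\hat\omega)$, then $\omega$ and $\hat\omega$ have the same signature, for the inputs $\sA$ and $\sB$ respectively. With $\sA=\sB$, the claim says that $\chi_\sA$ is stable. If $\sA\equiv^m\sB$, then (E2) for the empty tuple shows that corresponding colour classes have equal sizes, so the claim shows that the two tables coincide. The lemma then follows from Corollary~\ref{cor:table}.

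To prove the claim, let $\ta$ and $\tb$ be the tuples of $\omega$ and $\hat\omega$. They have the same equality type and satisfy the same atomic formulas. Since $c$ is invariant under $\Sym_n$, the entries (S1) agree. In the second case, the entries (S3) agree by (E1) and (E2), since we extend a $2k$-tuple by $k$ elements.

It remains to compare (S2). By invariance, $\Pi_{\omega\omega'}$ depends only on the two labels and on the equality type of $\ta\ta'$, where $\ta'$ is the tuple of $\omega'$. Fix an $\equiv^m$-class of tuples and an equality type. It suffices to show that the number of $\ta'$ in that class in $\sA$, with $\ta\ta'$ of that equality type, equals the corresponding number for $\sB$ and $\tb$. By M\"obius inversion on the partitions of the set of positions, we may replace the equality type by a conjunction $\theta$ of equalities, with no inequalities.

If $\ta$ violates an equality that $\theta$ implies among its own positions, then so does $\tb$, and both numbers are zero. Otherwise, $\theta$ divides the positions of $\ta'$ into blocks. Say that $i$ of these blocks are tied to a position of $\ta$ and that $j$ are free. Then $i+j\le m$. Let $\ta^\circ$ and $\tb^\circ$ list the entries of $\ta$ and $\tb$ to which the $i$ blocks are tied. The solutions $\ta'$ of $\theta$ correspond bijectively to the tuples $\te\in[n]^j$, with $\ta'$ a fixed re-indexing of $\ta^\circ\te$. The same holds for $\tb$. By (E1), $(\sA,\ta^\circ)\equiv^m(\sB,\tb^\circ)$. By (E2) and (E1), there is then a bijection between the two sets of solutions that preserves $\equiv^m$-classes.
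\end{proof}

\section{Results and Applications}\label{sec:results}

We first assemble the translations into the main theorem. We then derive upper and lower bounds, and finally examine the role of precision.

\subsection{Equivalence of Models}

For a $G$-invariant set $A\subseteq\{0,1\}^U$, let $\mathrm{s}(A)$, $\mathrm{lp}(A)$ and $\mathrm{sdp}(A)$ be the least sizes of a $G$-symmetric threshold circuit, LP lift and SDP lift that recognize $A$. Let $\mathrm{esdp}(A)$ be the least size of a $G$-equivariant SDP lift that recognizes $A$.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group acting on $U$, and let $A\subseteq\{0,1\}^U$ be $G$-invariant.
\begin{enumerate}\itemsep=0pt
\item Each of $\mathrm{s}(A)$, $\mathrm{lp}(A)$ and $\mathrm{sdp}(A)$ is bounded by a polynomial in each of the others. The polynomial does not depend on $G$, $U$ or $A$.
\item If $G$ is a direct product of symmetric groups, the same holds with $\mathrm{esdp}(A)$ added to the list.
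\item Let $\cC$ be a class of $L$-structures, and let $s(n)$ be any one of the four measures of $\cC_n$ under $\Sym_n$. If $s(n)$ is at most weakly exponential, then $\log s(n)/\log n=\Theta(\mathrm{sw}_\cC(n))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 is the cycle formed by Lemmas~\ref{lem:circlp}, \ref{lem:lpsdp} and~\ref{lem:sdpcirc}. For part 2, symmetric lifts are equivariant, and Lemma~\ref{lem:eqsym} gives the converse bound. Part 3 for the measure $\mathrm{lp}$ is Theorem~1(2) of~\cite{ADO}. It passes to the other measures by parts 1 and 2, since a fixed power of an at most weakly exponential function is at most weakly exponential.
\end{proof}

The growth hypothesis cannot be dropped from part 3. Indeed, 3-colourability has symmetric LPs of size $2^{O(n)}$ and counting width $\Omega(n)$~\cite[Section~5.2]{ADO}.

A family of circuits or programs is \emph{P-uniform} if its $n$-th member is computable in time $n^{O(1)}$. For SDP lifts, this means computing rational equations and a precision in unary.

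\begin{theorem}\label{thm:uniform}
For a class $\cC$ of finite $L$-structures, the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item $\cC$ is definable in $\FPC$;
\item $\cC$ is recognized by a P-uniform family of $L$-symmetric LP lifts;
\item $\cC$ is recognized by a P-uniform family of $L$-symmetric SDP lifts.
\end{enumerate}
\end{theorem}

\begin{proof}
Anderson and Dawar~\cite{AD} proved that 1 is equivalent to recognizability by P-uniform $L$-symmetric threshold circuits. The translations of Lemmas~\ref{lem:circlp}, \ref{lem:lpsdp} and~\ref{lem:sdpcirc} run in polynomial time.
\end{proof}

\subsection{Upper and Lower Bounds}

\paragraph{Lower bounds from counting width}
In this subsection, coefficients are arbitrary reals and no precision is assumed.

\begin{theorem}\label{thm:width}
Let $L$ have maximum arity $r\geq1$, let $n>8$, and let $w=\mathrm{w}_\cC(n)$.
\begin{enumerate}\itemsep=0pt
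\item If $r<j\le\min\{w,n/4\}$, then every $L$-symmetric LP lift that recognizes $\cC_n$ has at least $\binom nj$ facets.
\item If $r<j\le\min\{\lceil w/3\rceil,n/4\}$, then every SDP lift that recognizes $\cC_n$ and is equivariant with respect to a representation has order at least $\binom nj^{1-o(1)}$. For an arbitrary $L$-equivariant lift, the order is at least $\binom nj^{1/2-o(1)}$.
\end{enumerate}
The $o(1)$ terms depend only on $n$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:width} with $k=j-1$. Part 1 is immediate. In part 2 we have $3k<w$, so the representation has a constituent $V_\lambda$ with $\lambda_1,\lambda_1'\le n-j$. The virtual degree $D(\lambda)$ is a multinomial coefficient with total $n-1$. Its parts are the $a_i$, the $a_i'$, and $e-1$ ones, and all of them are at most $n-1-j$.

Some of these parts have a sum between $j$ and $n-1-j$. To see this, take a single part of size at least $j$ if there is one. Otherwise add parts until the sum first reaches $j$, and use $3j\le n-1$. It follows that
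\[
D(\lambda)\ge\binom{n-1}j\ge\frac34\binom nj .
\]
Lemma~\ref{lem:LS} gives $\dim V_\lambda\ge\binom nj^{1-o(1)}$. The bound for arbitrary equivariant lifts follows by Lemma~\ref{lem:rigid}.
\end{proof}

\begin{corollary}
Every equivariant SDP lift that recognizes Hamiltonicity, 3-colourability, 3-SAT or 3-XOR on structures with $n$ elements has order $2^{\Omega(n)}$.
\end{corollary}

\begin{proof}
With the encodings of~\cite[Section~5.2]{ADO}, all four problems are shown there to have counting width $\Omega(n)$. For the last two, the hard instances have linearly many constraints, and they can be padded with unused variables to any size. Apply Theorem~\ref{thm:width} with $j=\Omega(n)$.
\end{proof}

\paragraph{Tight bounds for cliques}
The exponents $w$ and $w/3$ in Theorem~\ref{thm:width} cannot be improved. A \emph{$w$-clique} in a directed graph is a set of $w$ vertices with all arcs between distinct members present.

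\begin{theorem}\label{thm:clique}
Fix $w\geq3$ and $k\ge3$.
\begin{enumerate}\itemsep=0pt
\item The least number of facets of a symmetric LP lift that recognizes the $n$-vertex graphs with a $w$-clique is $\Theta(n^w)$.
\item Among SDP lifts that are equivariant with respect to a representation and recognize the $n$-vertex graphs with a $3k$-clique, the least order is between $n^{k-o(1)}$ and $O(n^{k+2})$. The upper bound is attained with a permutation representation.
\end{enumerate}
\end{theorem}

\begin{proof}
For both lower bounds, it suffices by Theorem~\ref{thm:width} to show that having a $w$-clique has counting width at least $w$ for large $n$. We recall the argument, which is the construction of Cai, F\"urer and Immerman~\cite{CFI} over $K_w$.

For $p\in\mathbb F_2$, the graph $H_p$ has vertices $(v,f)$ with $v\in[w]$. Here $f$ assigns elements of $\mathbb F_2$ to the edges of $K_w$ at $v$, with sum $p$ if $v=1$ and sum $0$ otherwise. Join $(v,f)$ to $(v',f')$ if $v\ne v'$ and $f(vv')=f'(vv')$. A $w$-clique has one vertex over each $v$, and adding up its sums gives $p=0$. The zero functions do form a $w$-clique in $H_0$.

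In the bijective game with $w-1$ pebbles, Duplicator maintains a vertex $t\in[w]$ with no pebble over it, and an $\mathbb F_2$-valued edge function $g$ with boundary $\{1\}\triangle\{t\}$. She starts with $t=1$ and $g=0$. Adding $g$ is an isomorphism between the parts of $H_0$ and $H_1$ that do not lie over $t$, and she keeps the pebbles matched by it. When a pebble is lifted, some $t'\ne t$ also has no pebble over it. Let $g'$ be $g$ with its value on $tt'$ flipped. Her bijection adds $g'$ over $t$ and adds $g$ elsewhere. If Spoiler plays over $t$, she replaces $(t,g)$ by $(t',g')$. So $H_0\equiv^{w-1}H_1$, and this persists after padding with isolated vertices.

For the upper bound in 1, take a variable $y_S$ for each $w$-subset $S$ of $[n]$. Impose $0\le y_S\le x_{uv}$ for all distinct $u,v\in S$, and $\sum_Sy_S\ge1$.

For the upper bound in 2, we use the reduction of Ne\v set\v ril and Poljak~\cite{NP} from cliques to triangles. All matrices are indexed by $[n]^k\times[n]^k$. Let $B_{\ta\tb}$ be $1$ if $\ta\tb$ lists a $2k$-clique, and $0$ otherwise. The matrix $B$ is symmetric, and the graph has a $3k$-clique if, and only if, $\tr B^3\ge1$.

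We first show how to multiply entries by input bits. Fix distinct positions $p,q\in[2k]$. For a matrix $Y$ and $u,v\in[n]$, let $Y^{uv}$ keep the entries $Y_{\ta\tb}$ with $(\ta\tb)_p=u$ and $(\ta\tb)_q=v$, and be zero elsewhere. For a new matrix variable $Z$, impose for all $u,v$ the spectral norm constraints
\[
\|Z^{uv}\|_{\mathrm{op}}\le n^{2k}x_{uv},\qquad
\|(Y-Z)^{uv}\|_{\mathrm{op}}\le n^{2k}(1-x_{uv}).
\]
A constraint $\|M\|_{\mathrm{op}}\le t$ is the matrix inequality $\left(\begin{smallmatrix}t\Id&M\\M^\T&t\Id\end{smallmatrix}\right)\succeq0$, of order $2n^k$. For Boolean $x$, these constraints force $Z_{\ta\tb}=x_{(\ta\tb)_p(\ta\tb)_q}Y_{\ta\tb}$. They are satisfied by this $Z$ whenever the entries of $Y$ lie in $[0,n^k]$. Now start from $Y$, set to zero the entries for which $\ta\tb$ has a repeated element, and apply this step for each pair $(p,q)$ in turn. This forces a matrix variable to equal the entrywise product $B\circ Y$, using total order $O(n^{k+2})$.

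With $Y$ the all-ones matrix, we obtain $B$ itself. Next, introduce a symmetric matrix variable $Y$ and impose
\[
\begin{pmatrix}\Id&B^\T\\B&Y\end{pmatrix}\succeq0,\qquad \tr Y=\sum_{\ta,\tb}B_{\ta\tb}.
\]
These say that $Y\succeq B^2$ and $\tr Y=\tr B^2$, so they force $Y=B^2$, whose entries lie in $[0,n^k]$. Finally, form $B\circ Y$ and require that its entries sum to at least $1$. That sum is $\tr B^3$. The natural action of $\Sym_n$ permutes all the variables and constraints.
\end{proof}

\subsection{The Role of Precision}

Exact semidefinite feasibility is the problem of deciding, for symmetric integer matrices $M_0,\ldots,M_\ell$, whether $M_0+\sum_iy_iM_i\succeq0$ has a real solution. It is at least as hard as comparing integers given by arithmetic circuits~\cite{TV}, and it is not known to be in P/poly. This is the only obstacle to omitting precision from Theorem~\ref{thm:main}(1) for rational programs.

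\begin{theorem}\label{thm:exact}
The following are equivalent.
\begin{enumerate}\itemsep=0pt
\item Exact semidefinite feasibility is in P/poly.
\item For all $G$ and $U$, every $G$-symmetric SDP lift of order $d$, given by rational equations of total bit-size $s\geq|U|+d$, recognizes a set with $G$-symmetric threshold circuits of size $s^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 1, and apply Lemma~\ref{lem:refine} to the unrounded data, which are rational of polynomial bit-size. By Lemma~\ref{lem:quotient}, an input is accepted exactly when some $\xi$ satisfies $\xi_a=\xi_{a^\T}$, $\Gamma(X)\succeq0$, and the linear equations that express $F=0$ in~\eqref{eq:quotient}. This instance is computable from the table in polynomial time. Attach a circuit that constructs and decides it.

Assume 2, and take $G$ trivial. Consider the instances with $\ell$ variables and matrices of order $\ell$, in which each entry is written as a difference of two $\ell$-bit numbers. Every instance can be padded to this form. Let $x$ list the bits. The matrix $M_0+\sum_iy_iM_i$ is linear in the $x_u$ and the products $x_uy_i$. Replace each product by a new variable $z$, subject to
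\[
\begin{pmatrix}x_u&z\\z&t\end{pmatrix}\succeq0,\qquad
\begin{pmatrix}1-x_u&y_i-z\\y_i-z&t'\end{pmatrix}\succeq0,
\]
where $t$ and $t'$ are also new. For Boolean $x_u$, these can be satisfied exactly when $z=x_uy_i$. We obtain one rational lift of bit-size $\ell^{O(1)}$ that recognizes the feasible instances, and 2 gives the required circuits.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} shows that the correspondence between symmetric convex programs and symmetric circuits holds independently of size and of the group, and that it covers semidefinite programs. Three questions remain open.

The first is whether part 2 of the theorem holds for every finite group. Our proof needs the small representations of the group to embed in small permutation representations. This fails already for the two-dimensional rotation representations of large cyclic groups, so a different argument would be required.

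The second concerns uniformity. Theorem~\ref{thm:uniform} treats programs whose symmetries are permutations. The embedding in Section~\ref{sec:rep} requires knowledge of the representation, and we do not know whether P-uniform equivariant SDPs stay within $\FPC$ when the representation is not supplied.

The third is to find a logic that matches these models beyond weakly exponential size. The example of 3-colourability shows that size-width is too coarse in that range. The subgroups in Lemma~\ref{lem:embed} suggest a logic whose variables range over partitions of the domain, with some of the parts oriented.

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{AD} M. Anderson and A. Dawar. On symmetric circuits and fixed-point logics. \emph{Theory Comput. Syst.} 60(3), 2017.

\bibitem{ADH} M. Anderson, A. Dawar and B. Holm. Solving linear programs without breaking abstractions. \emph{J. ACM} 62(6), 2015.

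\bibitem{ADO} A. Atserias, A. Dawar and J. Ochremiak. On the power of symmetric linear programs. \emph{J. ACM} 68(4), 2021. Numbering refers to arXiv:1901.07825.

\bibitem{AF} A. Atserias and J. Fijalkow. Definable ellipsoid method, sums-of-squares proofs, and the graph isomorphism problem. \emph{SIAM J. Comput.} 52, 2023. arXiv:1802.02388.

\bibitem{Braun} G. Braun, J. Brown-Cohen, A. Huq, S. Pokutta, P. Raghavendra, A. Roy, B. Weitz and D. Zink. The matching problem has no small symmetric SDP. \emph{Math. Program.} 165, 2017.

\bibitem{CFI} J.-Y. Cai, M. F\"urer and N. Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12, 1992.

\bibitem{DW} A. Dawar and P. Wang. Definability of semidefinite programming and Lasserre lower bounds for CSPs. In \emph{LICS}, 2017.

\bibitem{KPS} E. de Klerk, D. V. Pasechnik and A. Schrijver. Reduction of symmetric semidefinite programs using the regular $*$-representation. \emph{Math. Program.} 109, 2007.

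\bibitem{DM} J. D. Dixon and B. Mortimer. \emph{Permutation Groups}. Springer, 1996.

\bibitem{FSP} H. Fawzi, J. Saunderson and P. A. Parrilo. Equivariant semidefinite lifts and sum-of-squares hierarchies. \emph{SIAM J. Optim.} 25, 2015. arXiv:1312.6662.

\bibitem{GKMS} M. Grohe, K. Kersting, M. Mladenov and E. Selman. Dimension reduction via colour refinement. In \emph{ESA}, 2014.

\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{Hella} L. Hella. Logical hierarchies in PTIME. \emph{Inform. and Comput.} 129, 1996.

\bibitem{James} G. D. James. \emph{The Representation Theory of the Symmetric Groups}. Springer, 1978.

\bibitem{LS} M. Larsen and A. Shalev. Characters of symmetric groups: sharp bounds and applications. \emph{Invent. Math.} 174, 2008.

\bibitem{LRST} J. R. Lee, P. Raghavendra, D. Steurer and N. Tan. On the power of symmetric LP and SDP relaxations. In \emph{CCC}, 2014.

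\bibitem{NP} J. Ne\v set\v ril and S. Poljak. On the complexity of the subgraph problem. \emph{Comment. Math. Univ. Carolin.} 26, 1985.

\bibitem{PP} F. Permenter and P. A. Parrilo. Dimension reduction for semidefinite programs via Jordan algebras. \emph{Math. Program.} 181, 2020.

\bibitem{QM} C. Qian and C. Morris. On the expressive power of GNNs to solve linear SDPs. In \emph{ICML}, 2026. arXiv:2604.27786.

\bibitem{RS} D. E. Roberson and T. Seppelt. Lasserre hierarchy for graph isomorphism and homomorphism indistinguishability. \emph{TheoretiCS} 3, 2024.

\bibitem{Schrijver} A. Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{TV} S. P. Tarasov and M. N. Vyalyi. Semidefinite programming and arithmetic circuit evaluation. \emph{Discrete Appl. Math.} 156, 2008.

\bibitem{Y} M. Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{J. Comput. System Sci.} 43, 1991.

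\end{thebibliography}

\end{document}
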